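# Unconditional second-order convergence of the SAV–MAC scheme for the Cahn–Hilliard–Navier–Stokes equations on anisotropic nonuniform grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Shen proved second-order convergence of their linear, energy-stable SAV–MAC scheme in the Stokes case, on uniform planar grids, under the restriction $\tau\lesssim h$. We prove it for the full Cahn–Hilliard–Navier–Stokes system in two and three dimensions, with variable time steps and no relation between $\tau$ and $h$. The grids may be non-smooth, graded and of arbitrary aspect ratio. The velocity and pressure need only be $H^3$ and $H^2$ in space, and the phase field converges in the maximum norm. We also identify the leading error in the velocity gradient.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a box. We consider
$$
\begin{aligned}
&\phi_t+u\cdot\nabla\phi=M\Delta\mu,\qquad \mu=-\lambda\Delta\phi+\lambda F'(\phi),\\
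&u_t+\gamma\,u\cdot\nabla u-\nu\Delta u+\nabla p=\mu\nabla\phi,\qquad \operatorname{div}u=0,
\end{aligned}\tag{1}
$$
with $\partial_n\phi=\partial_n\mu=0$ and $u=0$ on $\partial\Omega$, and $\int_\Omega p=0$. Here $M,\lambda,\nu>0$ and $0\le F\in C^5(\mathbb R)$. The value $\gamma=1$ gives the Navier–Stokes case and $\gamma=0$ the Stokes case.

### Previous results

Li and Shen [1] combined the scalar auxiliary variable (SAV) method [2] with the marker-and-cell (MAC) discretization. They proved $O(\tau^2+h^2)$ error bounds for $\gamma=0$, $d=2$, uniform grids and steps, and $\tau\lesssim h$. They assumed $u\in W^{4,\infty}$ and $p\in W^{3,\infty}$ in space. For the transverse velocity differences their spatial order is $3/2$. They left $\gamma=1$ open, expecting it to require a high-order upwind method.

For other staggered-grid schemes with $\gamma=1$, the best results we know are the following. Both concern nonlinear schemes on uniform planar grids with uniform steps.

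- Chen, Jing, Liu, Wang and Wang [3] prove second order for the Flory–Huggins potential, with free-slip walls, $C^6$ solutions and $C_1h\le\tau\le C_2h$.
- Gu and Wang [4] prove second order for $\phi,\mu,u,p$ for a convex-splitting BDF2 scheme with no-slip walls.

For a single fluid, second order in space on nonuniform grids is known in two dimensions, for quasi-uniform grids and smooth solutions [5, 6, 7]. Convergence without rates is known in two and three dimensions [8]. For finite elements, [9] gives unconditional energy-norm estimates for a nonlinear second-order scheme, and [10] gives constants polynomial in the inverse interface width.

### What is new

We analyse the scheme of [1], with its centred convection term and with the initialization specified in Section 2.

1. We prove second order for $\gamma=1$ and $d=2,3$, with variable steps and no coupling between $\tau$ and $h$.
2. Only adjacent mesh widths in the same direction need be comparable. The pressure estimate and the uniform-in-time velocity gradient estimate use one further weak condition, which allows widths as small as $h^4$.
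3. We need only $(u,p)\in H^3\times H^2$ in space. This matters on a box: the leading Stokes singularity at a right-angled corner behaves like $|x|^{2.74}$ [11], which is in $H^3$ but not in $W^{3,\infty}$.
4. We obtain second order for $\phi$ in the maximum norm and in discrete $H^2$, and for $\mu$ in $\ell^\infty(L^2)$.
5. On uniform grids the whole velocity gradient is second-order accurate, including at the walls. On non-smooth grids, convection produces a first-order error in the gradient, which we compute.
6. The same estimates hold for a fully decoupled, constant-coefficient variant.

We do not track the dependence of constants on $\nu$ or on the interface width.

**Borrowed ideas.** We treat MAC unknowns as piecewise constant functions, as in [8, 12]. On nonuniform grids the convection form is symmetry-preserving in the sense of [13]. Our interpolant is an integral version of the correction $f-h^2f''/8$ of [14, 5]. Lemma 5 uses Scott–Zhang averages [15] to build a commuting projection in the spirit of [16]. Combining inverse inequalities in space and time is in the spirit of unconditional analyses such as [17].

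## 2. The scheme and the results

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, and $\|\cdot\|_q$ for the $L^q$ norm.

### Grids

In each coordinate direction take nodes $x_0<\dots<x_m$. The *primal cells* $(x_{k-1},x_k)$ have lengths $h_k$, and we put $h_0=h_{m+1}=0$. The *dual cells* $(x_k-h_k/2,\,x_k+h_{k+1}/2)$, $0\le k\le m$, have lengths $h_k^*$. The *marker* of a primal cell is its midpoint, and that of a dual cell is $x_k$.

Let $0=t_0<\dots<t_N=T$ and $\tau_n=t_{n+1}-t_n$. For a fixed $\kappa$ we assume
$$
\kappa^{-1}\le h_{k+1}/h_k\le\kappa\quad(1\le k<m),\qquad \tau_n\le\kappa\tau_{n-1}. \tag{2}
$$
Let $h,h_{\min}$ be the largest and smallest primal widths over all directions, and let $\tau,\tau_{\min}$ be the largest and smallest steps. Put
$$E=\tau^2+h^2.$$

A *type* is a choice of primal or dual in each direction. The corresponding products of cells are its *control volumes*. A grid function of that type is a function on $\Omega$ that is constant on each control volume. Products of grid functions of different types are pointwise products.

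For continuous $g$, the grid function $Ig$ takes the values of $g$ at the markers. Its type is that of the function it is compared with. The operator $A_j$ averages over primal cells in direction $j$, and $A=A_1\cdots A_d$.

In one dimension, $\partial^h$ maps a dual function to the primal function $(f_k-f_{k-1})/h_k$. It maps a primal function to the dual function $(f_{k+1}-f_k)/h_k^*$. In the second case the end values are either zero (*Neumann rule*) or computed with $f_0=f_{m+1}=0$ (*Dirichlet rule*). For primal $f$ and dual $g$,
$$(\partial^hf,g)=-(f,\partial^hg)\tag{3}$$
if the Dirichlet rule is used or if $g$ vanishes at the ends. Acting direction by direction defines $\partial_j^h$, $\nabla_h$, $\operatorname{div}_h$ and $\Delta_h=\operatorname{div}_h\nabla_h$.

We use two spaces.

- $Q$ consists of the functions that are primal in all directions. They and their differences use the Neumann rule. The subspace of mean-zero functions is $Q_0$. We put $\|z\|_*=\|z\|+\|\Delta_hz\|$.
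- $V$ consists of the fields $v$ such that $v_i$ is dual in direction $i$, with zero end values, and primal in the other directions, with the Dirichlet rule. We put $V_0=\{v\in V:\operatorname{div}_hv=0\}$.

### The scheme

Fix $\delta>0$ and define
$$r(z)=\Big(\int_\Omega F(z)+\delta\Big)^{1/2},\qquad G(z)=\frac{F'(z)}{r(z)},$$
$$a(\alpha,\beta,v)=\sum_{i,j}(\alpha_j\,\partial_j^h\beta_i,v_i),\qquad b(\alpha,\beta,v)=\tfrac12\big[a(\alpha,\beta,v)-a(\alpha,v,\beta)\big].$$

In step $n$ write $\bar f=(f^n+f^{n+1})/2$ and $d_tf=(f^{n+1}-f^n)/\tau_n$. For functions of time, $f^n=f(t_n)$.

Given $\tilde Z\in Q$ and $\tilde U\in V_0$, the step finds $Z^{n+1},W\in Q$, $R^{n+1}\in\mathbb R$, $U^{n+1}\in V_0$ and $P\in Q_0$ such that, for all $v\in V$,
$$
\begin{aligned}
&d_tZ-M\Delta_hW+A(\bar U\cdot\nabla_h\tilde Z)=0,\\
&W=-\lambda\Delta_h\bar Z+\lambda\bar R\,G(\tilde Z),\qquad d_tR=\tfrac12(G(\tilde Z),d_tZ),\\
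&(d_tU,v)+\gamma b(\tilde U,\bar U,v)+\nu(\nabla_h\bar U,\nabla_hv)-(P,\operatorname{div}_hv)=(W\nabla_h\tilde Z,v).
\end{aligned}\tag{4}
$$
For $n\ge1$ and $f=Z,U$ we take
$$\tilde f=f^n+\frac{\tau_n}{2\tau_{n-1}}(f^n-f^{n-1}).$$

On uniform grids with uniform steps, (4) is the scheme of [1]. Indeed, for $i\ne j$, on a control volume of $\partial_j^h\beta_i$ the factor $\alpha_j$ depends only on $x_i$, and $v_i$ only on $x_j$. Integration therefore produces the products of two-point averages used in [1]. For $i=j$ it produces the centred difference. The term $A(\bar U\cdot\nabla_h\tilde Z)$ interpolates each product $\bar U_i\partial_i^h\tilde Z$ to the cell centres.

Testing (4) with $W$, $d_tZ$, $2\lambda\bar R$ and $\bar U$ gives, as in [1],
$$d_t\big(\tfrac12\|U\|^2+\tfrac\lambda2\|\nabla_hZ\|^2+\lambda R^2\big)=-M\|\nabla_hW\|^2-\nu\|\nabla_h\bar U\|^2.$$
The step is a square linear system. If $Z^n,R^n,U^n$ vanish, this identity gives $U^{n+1}=0$, $R^{n+1}=0$ and $\nabla_hW=0$. Then (4) gives $Z^{n+1}=W=P=0$. So every step is uniquely solvable.

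### The corrected gradient

Let $\mathsf h_j$ be the primal function of $x_j$ with values $h_k$. Let $[\mathsf h_j]$ be the dual function with values $h_{k+1}-h_k$. With $(\nabla u)_{ij}=\partial_ju_i$, define
$$
\mathcal Gu=I\nabla u+\gamma\Gamma,\qquad \Gamma_{ii}=0,\qquad \Gamma_{ij}=\frac{[\mathsf h_j]}{4\nu}\,I(u_j\partial_ju_i)\quad(i\ne j).
$$
On uniform grids $\Gamma=0$, because $u$ vanishes on the walls. On smoothly varying grids $\Gamma=O(h^2)$.

### Initialization

For $f$ with $\partial_nf=0$, define $\mathcal Rf\in Q$ by $\Delta_h\mathcal Rf=A\Delta f$ and $\int\mathcal Rf=\int f$. We take $Z^0=\mathcal R\phi^0$ and $R^0=r(Z^0)$. We let $U^0\in V_0$ minimize $\|\nabla_hU^0-\mathcal Gu^0\|$, which is one discrete Stokes solve.

The paper [1] uses point values instead. These are not discretely divergence-free in general, and Crank–Nicolson passes the defect, divided by $\tau$, to the pressure.

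Step $n=0$ is performed three times. The first pass uses $(\tilde Z,\tilde U)=(Z^0,U^0)$. Each later pass uses $(\bar Z,\bar U)$ from the preceding pass. The third result is kept.

### Results

We assume that (1) has a solution with
$$
\begin{gathered}
\phi,u\in W^{2,\infty}(0,T;H^3)\cap W^{3,\infty}(0,T;L^2),\\
\mu\in W^{1,\infty}(0,T;H^3),\qquad p\in W^{1,\infty}(0,T;H^2).
\end{gathered}\tag{R}
$$

The hypotheses of [1] imply (R). They include $\phi\in W^{3,\infty}(W^{1,\infty})$, $u\in W^{3,\infty}(W^{4,\infty})$ and $p\in W^{3,\infty}(W^{3,\infty})$. Neumann regularity on a box, applied to the first two equations of (1), then gives $\mu\in W^{2,\infty}(H^2)\cap W^{1,\infty}(H^3)$ and $\phi\in W^{2,\infty}(H^3)$.

Under (R), $\Delta\phi=F'(\phi)-\mu/\lambda$ lies in $H^2$ and has zero normal derivative. Expanding in cosines shows that $\phi(t)$ is bounded in $H^4$.

Constants, including those in $\lesssim$, depend only on $\Omega,T,\kappa,M,\lambda,\nu,\delta,F$ and the norms in (R).

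**Theorem 1.** Assume (2) and (R). There is $c_0>0$ such that the following hold whenever $\tau,h\le c_0$.

**(a)** For every $n$,
$$
\begin{aligned}
&\|Z^n-I\phi^n\|_\infty+\|\nabla_hZ^n-I\nabla\phi^n\|+\|\Delta_hZ^n-I\Delta\phi^n\|\\
&\qquad+|R^n-r(\phi^n)|+\|W-I\bar\mu\|+\|U^n-Iu^n\|\lesssim\tau^2+h^2.
\end{aligned}
$$
Moreover,
$$\Big(\sum_n\tau_n\big(\|\nabla_hW-I\nabla\bar\mu\|^2+\|\nabla_h\bar U-\overline{\mathcal Gu}\|^2\big)\Big)^{1/2}\lesssim\tau^2+h^2 .$$

**(b)** Suppose also that $\gamma=0$, or that
$$E^2\le K(h_{\min}+\tau_{\min}).\tag{5}$$
Then, with a constant that may also depend on $K$,
$$\max_n\|\nabla_hU^n-\mathcal Gu^n\|+\Big(\sum_n\tau_n\|P-I\bar p\|^2\Big)^{1/2}\lesssim\tau^2+h^2 .$$

Condition (5) holds for every ratio $\tau/h$ as soon as $h_{\min}\gtrsim h^4$ and $\tau_{\min}\gtrsim\tau^4$. In particular, it is automatic for uniform grids and steps.

The *decoupled scheme* replaces $\bar U$ by $\tilde U$ in the first equation of (4) and in $b$. Each step then consists of a linear SAV Cahn–Hilliard solve followed by a constant-coefficient Stokes solve. Both are uniquely solvable by the argument above. We claim no energy law for this variant.

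**Theorem 2.** Assume (2) and (R). There are $c_0,K_0>0$ such that all estimates of Theorem 1 hold for the decoupled scheme if $\tau,h\le c_0$ and (5) holds with $K=K_0$.

For quasi-uniform grids and steps, this requires only that $\tau$ and $h$ be separately small.

**Corollary 3.** In the setting of Theorem 1(b), let $i\ne j$.

(i) On uniform grids, $\|\nabla_hU^n-I\nabla u^n\|\lesssim E$. If also $u^n\in C^3(\bar\Omega)$, and $\Sigma_j$ denotes the two walls normal to direction $j$, then
$$\|\partial_j^h(U_i^n-Iu_i^n)\|=\frac{\mathsf h_j^{3/2}}{\sqrt{32}}\,\|\partial_j^2u_i^n\|_{L^2(\Sigma_j)}+O(E),$$
where the constant also depends on $\|u^n\|_{C^3}$.

(ii) If the widths in direction $j$ alternate between $h/2$ and $h$, then
$$\|\partial_j^hU_i^n-I\partial_ju_i^n\|=\frac{\gamma h}{8\nu}\|u_j^n\partial_ju_i^n\|+O(E).$$

Thus the exponent $3/2$ in [1] is sharp for the quantity measured there, but the loss comes entirely from differencing the exact solution. Part (ii) shows that $\Gamma$ cannot be omitted from Theorem 1.

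## 3. Discrete calculus

A one-dimensional $L^q$ bound, applied along lines, gives the same bound on $\Omega$ by Fubini's theorem. This is why aspect ratios never enter.

**Lemma 1.** For $z,\chi\in Q$ and $v\in V$,
$$\|z\|_6\lesssim\Big|\int z\Big|+\|\nabla_hz\|,\qquad \|v\|_6\lesssim\|\nabla_hv\|,\qquad\|v\|_\infty\lesssim\|\nabla_hv\|_6,$$
$$\|z\|_\infty+\|\nabla_hz\|_6\lesssim\|z\|_*,\qquad\|z\chi\|_*\lesssim\|z\|_*\|\chi\|_* .$$
On bounded subsets of $(Q,\|\cdot\|_*)$, the derivatives of $r$ up to order three and of $G:Q\to Q$ up to order two are bounded uniformly in the grid.

*Proof.* In one dimension let $\Lambda f$ be the piecewise linear interpolant of $f$ at the markers. For primal $f$, extend it to the ends by a constant (Neumann rule) or linearly to zero (Dirichlet rule). Then $(\Lambda f)'=\partial^hf$, and $\|\Lambda f\|_q\simeq\|f\|_q$ by (2).

So $\Lambda=\Lambda_1\cdots\Lambda_d$ satisfies $\|\Lambda f\|_q\simeq\|f\|_q$ and $\|\nabla\Lambda f\|_q\lesssim\|\nabla_hf\|_q$. The Poincaré inequalities and the embeddings $H^1\subset L^6$ and $W^{1,6}\subset L^\infty$ therefore transfer to grid functions.

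By (3), $\|\nabla_hz\|^2\le\|z\|\|\Delta_hz\|$ and $\sum_{i,j}\|\partial_j^h\partial_i^hz\|^2=\|\Delta_hz\|^2$. The embeddings now bound first $\|\nabla_hz\|_6$ and then $\|z\|_\infty$.

For $f\in C^2$, Taylor's formula and (2) bound $|\Delta_hf(z)-f'(z)\Delta_hz|$ on a cell by $C\max|f''|$ times the sum of $|\partial_j^hz|^2$ over its faces. The maximum is over $[-\|z\|_\infty,\|z\|_\infty]$. Since $\|\nabla_hz\|_4\lesssim\|z\|_*$, the norm $\|f(z)\|_*$ is bounded on bounded sets.

Taking $f(z)=z^2$, scaling and polarizing gives the product bound. The $k$-th derivative of $z\mapsto f(z)$ is multiplication by $f^{(k)}(z)$. As $F\in C^5$ and $r\ge\sqrt\delta$, the last assertion follows. ∎

**Lemma 2.** For $\alpha,\beta,v\in V$, the sum $|a(\alpha,\beta,v)|+|a(\alpha,v,\beta)|$ is bounded by a constant times each of the following:

1. $\|\alpha\|\,\|\nabla_h\beta\|_6\,\|\nabla_hv\|$;
2. $\|\nabla_h\alpha\|\,\|\nabla_h\beta\|_6\,\|v\|$;
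3. $\|\nabla_h\alpha\|_6\,\|\nabla_h\beta\|\,\|v\|$;
4. $\|\nabla_h\alpha\|\,\|\nabla_h\beta\|\,\|v\|_3$.

*Proof.* Hölder's inequality and Lemma 1 give bound 1, and all four bounds for $a(\alpha,\beta,v)$.

For $a(\alpha,v,\beta)$, fix all coordinates except $x_j$. Let $g$ be the mean of $\alpha_j\beta_i$ over each cell on which $\partial_j^hv_i$ is constant. By (3),
$$\int\alpha_j\beta_i\,\partial_j^hv_i\,dx_j=-\int v_i\,\partial^h g\,dx_j.$$
Adjacent values of $g$ are convex combinations of products of nearby values of $\alpha_j$ and $\beta_i$. Hence, by (2),
$$|\partial^hg|\lesssim\alpha_j^\star(\partial_j^h\beta_i)^\star+(\partial_j^h\alpha_j)^\star\beta_i^\star ,$$
where $f^\star$ is the maximum of $|f|$ over neighbouring cells on the line. Also $\|f^\star\|_q\lesssim\|f\|_q$ by (2). Hölder's inequality and Lemma 1 give bounds 2–4. ∎

For a control volume $D$ with marker $x_D$, let $\omega_D\subset\bar\Omega$ be the box formed by the primal cells within a fixed number of layers of $D$. A *sampler* is a linear map $L$ from $C(\bar\Omega)$ to the grid functions of one type such that
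$$|(Lg)_D|\lesssim\max_{\omega_D}|g|,\qquad (Lg)_D=g(x_D)\ \text{ for affine }g.$$
Tensor products of one-dimensional samplers are samplers. Let $\operatorname{osc}g$ be the grid function whose value on $D$ is the oscillation of $g$ on $\omega_D$.

**Lemma 3.** For a sampler $L$ and $2\le q\le\infty$,
$$\|Lg-Ig\|_q\lesssim h^2\|g\|_{W^{2,q}},\qquad\|Lg-g\|_6\lesssim\|\operatorname{osc}g\|_6\lesssim h\|g\|_{W^{1,6}}.$$

*Proof.* Map $\omega_D$ to the unit cube by a diagonal affine map. On the cube, $W^{2,q}$ and $W^{1,6}$ embed in the continuous functions. The Bramble–Hilbert lemma gives
$$|(Lg-Ig)_D|\lesssim h^2|\omega_D|^{-1/q}|g|_{W^{2,q}(\omega_D)},\qquad(\operatorname{osc}g)_D\lesssim h|\omega_D|^{-1/6}|g|_{W^{1,6}(\omega_D)}.$$
Now sum, using $|D|\le|\omega_D|$ and bounded overlap. Finally, $|Lg-g|\lesssim\operatorname{osc}g$ pointwise. ∎

On nonuniform grids the truncation errors are not pointwise of second order. We measure them by
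$$|g|_h=\|Ag\|+h\|g\|.$$
Since $\|v_i-Av_i\|\lesssim h\|\partial_i^hv_i\|$,
$$|(g,v_i)|\lesssim|g|_h\|\nabla_hv\|\qquad(v\in V).\tag{6}$$

**Lemma 4.** Let $\|f\|_{H^2}+\|g\|_{H^2}\lesssim1$. Let $f_h,g_h$ be grid functions of any two types with $\|f_h-If\|+\|g_h-Ig\|\lesssim h^2$ and $\|f_h\|_\infty\lesssim1$. Then $|f_hg_h-fg|_h\lesssim h^2$.

*Proof.* The difference $f_hg_h-If\,Ig=f_h(g_h-Ig)+(f_h-If)Ig$ is $O(h^2)$ in $L^2$.

Put $\alpha=If-f$ and $\beta=Ig-g$. Both are $O(h)$ in $L^6$. The map $AI$ is a tensor product of midpoint and trapezoidal rules. So $AI$ and $A$ are samplers of primal type, and $\|A\alpha\|+\|A\beta\|\lesssim h^2$.

Now $If\,Ig-fg=\alpha\beta+g\alpha+f\beta$. We have $\|\alpha\beta\|\lesssim h^2$ and $\|g\alpha\|\lesssim h$. Also
$$\|A(g\alpha)\|\le\|Ag\|_\infty\|A\alpha\|+\|g-Ag\|_3\|\alpha\|_6\lesssim h^2 .$$
The term $f\beta$ is treated in the same way. ∎

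In one dimension define the dual function
$$(Sg)_k=\int_0^1g(x_k+sh_{k+1})(4-6s)\,ds,$$
with the mirrored formula at $k=m$. The operator $S$ is an $L^q$-bounded sampler, and $\|Sg-g\|_q\lesssim h\|g'\|_q$.

**Lemma 5.** There are linear maps $\Pi_i$, from $H^1_0(\Omega)$ to the $i$-th components of $V$, and $B:Q_0\to V$, such that for $q\in\{2,6\}$
$$\|\Pi_ig-g\|_q+h\|\nabla_h\Pi_ig\|_q\lesssim h\|\nabla g\|_q,$$
$$\operatorname{div}_hBz=z,\qquad\|\nabla_hBz\|_q\lesssim\|z\|_q .$$

*Proof.* Work first in one dimension. Let $S^0$ be $S$ with its end values replaced by zero. Put $l_0=l_m=0$ and
$$l_k(f)=h_{k+1}\int_0^1f(x_k+sh_{k+1})(1-s)(1-3s)\,ds\qquad(0<k<m),$$
$$(\hat Af)_k=(Af)_k+\frac{l_k(f)-l_{k-1}(f)}{h_k}.$$

If $g$ vanishes at both ends, integration by parts gives $(S^0g)_k=g(x_k)+l_k(g')$. Hence $\partial^hS^0g=\hat Ag'$. Since $\int_0^1(1-s)(1-3s)\,ds=0$, the operator $\hat A$ fixes primal grid functions.

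Both $S^0$ and $\hat A$ are local and $L^q$-bounded. They reproduce constants, apart from the end values of $S^0$. Let $O$ be either operator. Local Poincaré inequalities, with Friedrichs' inequality at the ends, give
$$\|Og-g\|_q+h\|\partial^hOg\|_q\lesssim h\|g'\|_q\qquad(g\in W_0^{1,q}).$$

Set $\Pi_i=S_i^0\prod_{j\ne i}\hat A_j$ and $\Pi v=(\Pi_iv_i)_i$. The first estimate follows, and
$$\operatorname{div}_h\Pi v=\hat A_1\cdots\hat A_d\operatorname{div}v.$$
Bogovskii's operator $\mathcal B$ is a right inverse of the divergence, bounded from mean-zero $L^q$ to $W_0^{1,q}$ for all $1<q<\infty$ [18, §III.3]. Take $B=\Pi\mathcal B$. ∎

**Lemma 6.** For $\sigma\in H^2$, $v\in V$ and all $i,j$,
$$|(I\sigma,\partial_j^hv_i)+(\partial_j\sigma,v_i)|\lesssim h^2\|\sigma\|_{H^2}\|\nabla_hv\|.$$

*Proof.* Let $j=i$. Then $\partial_i^hv_i\in Q$, and Lemma 3 lets us replace $I\sigma$ by $A\sigma$. We have
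$$(A\sigma,\partial_i^hv_i)=(\sigma,\partial_i\Lambda_iv_i)=-(\partial_i\sigma,\Lambda_iv_i).$$
Since $A(v_i-\Lambda_iv_i)=0$, what remains is $((1-A)\partial_i\sigma,\,v_i-\Lambda_iv_i)$. The two factors have norms $\lesssim h\|\sigma\|_{H^2}$ and $\lesssim h\|\nabla_hv\|$.

Let $j\ne i$, and put $\sigma^\sharp=\sigma+(1-A_i)(S_i-1)\sigma$. Then
$$|(\partial_j(\sigma^\sharp-\sigma),v_i)|=|((S_i-1)\partial_j\sigma,(1-A_i)v_i)|\lesssim h^2\|\partial_i\partial_j\sigma\|\,\|\partial_i^hv_i\|.$$
Integrating in $x_j$ and summing by parts gives
$$(\partial_j\sigma^\sharp,v_i)=-(L\sigma,\partial_j^hv_i).$$
Here $(L\sigma)_D$ is the mean of $\sigma^\sharp$ over the cross-section of $D$ through $x_D$ normal to direction $j$.

For affine $\sigma$, the trapezoidal rule gives $A_i(S_i-1)\sigma=0$. Then $\sigma^\sharp=S_i\sigma$ and $(L\sigma)_D=\sigma(x_D)$. So $L$ is a sampler, and Lemma 3 finishes the proof. ∎

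## 4. Comparison functions

In one dimension, with $m_k$ the midpoint of cell $k$, put
$$(Jg)_k=\int_{-1/2}^{1/2}g(m_k+sh_k)(6-60s^2)\,ds .$$
For scalars, apply this in every direction. For a velocity component $u_i$, take nodal values in direction $i$ and apply $J$ in the others.

**Lemma 7.** Let $f\in H^3$ be a scalar with $\partial_nf=0$, or a component of a velocity vanishing on $\partial\Omega$. Then $Jf$ is a sampler applied to $f$, and $\partial_j^hJf$ is a sampler applied to $\partial_jf$.

*Proof.* It suffices to work in one dimension. For quadratic $g$ we have $(Jg)_k=g(m_k)-h_k^2g''/8$, so $J$ is a sampler. The quotients
$$\frac{(Jg)_{k+1}-g(x_k)}{h_{k+1}/2},\qquad\frac{g(x_k)-(Jg)_k}{h_k/2}$$
are local functionals of $g'$, bounded by $C\max|g'|$. They equal $g'(x_k)$ when $g'$ is affine.

At an interior node, $\partial^hJg$ is a convex combination of these quotients. At an end it is one of them (Dirichlet rule), or it is $0=g'(x_k)$ (Neumann rule). Finally, the difference quotient of nodal values is $Ag'$. ∎

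**Lemma 8.** If $\partial_nf=0$ and $z=\mathcal Rf$, then $\|z\|_*\lesssim\|f\|_{H^3}$ and
$$\|z-If\|+\|\nabla_hz-I\nabla f\|\lesssim h^2\|f\|_{H^3},\qquad\|z-If\|_\infty\lesssim h^2\|f\|_{H^4}.$$

*Proof.* Let $\sigma\in V$ consist of the face means of the normal components of $\nabla f$. Then $\operatorname{div}_h\sigma=A\Delta f$. So $\psi=z-Jf$ satisfies
$$(\nabla_h\psi,\nabla_h\chi)=(\sigma-\nabla_hJf,\nabla_h\chi)\qquad(\chi\in Q).\tag{7}$$
By Lemmas 3 and 7, $\|\sigma-\nabla_hJf\|_q\lesssim h^2\|f\|_{W^{3,q}}$ and $|\int\psi|\lesssim h^2\|f\|_{H^2}$. Taking $\chi=\psi$ gives
$$\|\psi\|_6+\|\nabla_h\psi\|\lesssim h^2\|f\|_{H^3}.$$
Together with $\|\Delta_hz\|\le\|\Delta f\|$, this proves everything except the maximum-norm bound.

For that bound put $\theta=h^2\|f\|_{H^4}$ and $\omega(k)=|\{\psi>k\}|$ for $k\ge0$. Take $\chi=(\psi-k)_+$. Pointwise, $\partial_j^h\psi\,\partial_j^h\chi\ge|\partial_j^h\chi|^2$. By (2), the support of $\nabla_h\chi$ has measure $\lesssim\omega(k)$.

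Thus (7) with $q=6$ gives $\|\nabla_h\chi\|\lesssim\theta\,\omega(k)^{1/3}$. Also $\|\chi\|\le\|\psi\|_6\,\omega(k)^{1/3}$. Lemma 1 then yields
$$\omega(l)\le(C\theta)^6(l-k)^{-6}\omega(k)^2\qquad(l>k\ge0).$$
By Stampacchia's lemma [19, Ch. II, Lemma B.1], such a nonincreasing function vanishes at $4C\theta|\Omega|^{1/6}$. The same argument applies to $-\psi$.

Finally, $\|Jf-If\|_\infty\lesssim\theta$, because $H^4\subset W^{2,\infty}$. ∎

The velocity needs a nonlinear corrector $c$. Its viscous stress will cancel the first-order part of the convective flux. For divergence-free $u\in H^3\cap H_0^1$ define
$$
c_i=\frac1{8\nu}\sum_{j\ne i}\mathsf h_j^2\,\Pi_i(u_j\partial_ju_i),\qquad y=(1-B\operatorname{div}_h)(Ju+\gamma c)\in V_0 .\tag{8}
$$

**Lemma 9.** If $\|u\|_{H^3}\lesssim1$, then $\|\nabla_hy\|_6\lesssim1$ and
$$\|c\|+\|\nabla_hc-\Gamma\|_6+\|\operatorname{div}_hc\|_6\lesssim h^2,$$
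$$\|y-Iu\|+\|\nabla_h(y-\gamma c)-I\nabla u\|+\|\nabla_hy-\mathcal Gu\|\lesssim h^2.$$

*Proof.* The function $g=u_j\partial_ju_i$ is bounded in $W_0^{1,6}$. If $f$ is primal in direction $j$, then pointwise
$$|\partial_j^h(\mathsf h_j^2f)-2[\mathsf h_j]f|\le h^2|\partial_j^hf|,$$
because $(h_{k+1}^2-h_k^2)/h_k^*=2(h_{k+1}-h_k)$. Differences in the other directions commute with $\mathsf h_j^2$.

Take $f=\Pi_ig$. Lemmas 3 and 5 give $\|\nabla_hf\|_6\lesssim1$ and $\|f-Ig\|_6\lesssim h$ for $I$ of any type. This proves the bounds on $c$, since $\Gamma$ has zero diagonal.

By Lemma 7, $\nabla_hJu$ is bounded in $L^\infty$ and equals $I\nabla u+O(h^2)$ in $L^2$. So $\operatorname{div}_h(Ju+\gamma c)$ is $O(h^2)$ in $L^2$ and $O(1)$ in $L^6$. Apply Lemma 5. ∎

We shall use the following elementary fact.

**(P)** If a polynomial map of degree at most four between normed spaces is bounded by $\theta$ on the ball of radius $2\varrho$, then its first two derivatives are bounded by $C(\varrho)\theta$ on the ball of radius $\varrho$.

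To see this, restrict the map to lines and polarize.

From now on $z=\mathcal R\phi(t)$, $w=\mathcal R\mu(t)$, and $y$ is given by (8) with $u=u(t)$. The map $u\mapsto y$ is a polynomial of degree at most two. By (R), (P) and Lemmas 8 and 9,
$$
\|\partial_t^kz\|_*+\|\nabla_h\partial_t^ky\|_6\lesssim1\quad(k\le2),\qquad\|w\|_*+\|w_t\|_*\lesssim1.\tag{9}
$$

## 5. Consistency

Let $(\mathcal Lu)_i=S_i\prod_{j\ne i}A_ju_i$. This is an $L^2$-bounded sampler. Define the spatial residuals
$$s=w+\lambda\Delta_hz-\lambda F'(z),$$
$$\langle\mathcal T,v\rangle=(\mathcal Lu_t,v)+\gamma b(y,y,v)+\nu(\nabla_hy,\nabla_hv)-(Ip,\operatorname{div}_hv)-(w\nabla_hz,v).$$

**Lemma 10.** Uniformly in time,
$$\|s\|+\|s_t\|\lesssim h^2,\qquad|\langle\mathcal T,v\rangle|+|\langle\mathcal T_t,v\rangle|\lesssim h^2\|\nabla_hv\|\quad(v\in V).$$

*Proof.* By (1),
$$s=(w-A\mu)-\lambda\big(F'(z)-F'(I\phi)\big)-\lambda(I-A)F'(\phi).$$
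We have $F'(\phi)\in W^{1,\infty}(H^2)$. So each term and its time derivative are $O(h^2)$ in $L^2$, by Lemmas 3 and 8 and (9).

Put $\sigma_{ij}=\nu\partial_ju_i-p\delta_{ij}-\frac\gamma2u_iu_j$. Subtract from $\langle\mathcal T,v\rangle$ the momentum equation integrated against $v$. This gives $\langle\mathcal T,v\rangle=T_1+\dots+T_5$, where
$$
\begin{aligned}
T_1&=(\mathcal Lu_t-u_t,v)-(w\nabla_hz-\mu\nabla\phi,v)+\tfrac\gamma2\big[a(y,y-\gamma c,v)-(u\cdot\nabla u,v)\big],\\
T_2&=\tfrac{\gamma^2}2a(y,c,v),\\
T_3&=\textstyle\sum_{i,j}\big[(I\sigma_{ij},\partial_j^hv_i)+(\partial_j\sigma_{ij},v_i)\big],\\
T_4&=\nu(\nabla_hy-\mathcal Gu,\nabla_hv),\\
T_5&=\gamma\textstyle\sum_{i,j}\big(\nu\Gamma_{ij}-\tfrac12[y_iy_j-I(u_iu_j)],\ \partial_j^hv_i\big).
\end{aligned}
$$
The first four terms are $O(h^2)\|\nabla_hv\|$. For $T_1$, use (6) and Lemmas 4, 8 and 9. For $T_2$, bound 3 of Lemma 2 gives $|a(y,c,v)|\lesssim\|\nabla_hy\|_6\|\nabla_hv\|\|c\|$. For $T_3$ use Lemma 6, and for $T_4$ use Lemma 9.

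In $T_5$ we may replace $y_iy_j$ by $Iu_i\,Iu_j$, each factor having its velocity type, at a cost $O(h^2)$ in $L^2$. We may then replace this product by its mean $m_{ij}$ over each control volume $D$ of $\partial_j^hv_i$.

For $i=j$, Lemma 3 gives $m_{ii}=AI(u_i^2)=I(u_i^2)+O(h^2)$ in $L^2$.

For $i\ne j$, on $D$ the factor $Iu_i$ depends only on $x_j$, and $Iu_j$ only on $x_i$. So $m_{ij}$ is the product of their means. The mean of $Iu_i$ over $D$ is
$$u_i(x_D)+\tfrac12[\mathsf h_j]\,\partial_ju_i(x_D)+O(h\operatorname{osc}\nabla u),$$
and the same holds with $i$ and $j$ exchanged. By Lemma 3, for all $i,j$,
$$m_{ij}=I(u_iu_j)+2\nu(\Gamma_{ij}+\Gamma_{ji})+O(h^2)\quad\text{in }L^2 .$$

The terms $\Gamma_{ij}$ in $T_5$ cancel. By Lemma 9 and two applications of (3), up to $O(h^2)\|\nabla_hv\|$,
$$T_5=-\gamma\nu\sum_{i,j}(\partial_i^hc_j,\partial_j^hv_i)=-\gamma\nu(\operatorname{div}_hc,\operatorname{div}_hv).$$
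This is $O(h^2)\|\nabla_hv\|$ by Lemma 9.

It remains to bound $\mathcal T_t$. As a functional of $v$, the sum $T_1+\dots+T_5$ is a polynomial of degree at most four in
$$(u_t,p,u,\phi,\mu)\in H^2\times H^2\times H^3\times H^3\times H^3.$$
Our estimates of the $T_k$ used only bounds for these norms, the boundary conditions and $\operatorname{div}u=0$. So they hold on every ball of the linear subspace defined by those constraints. Now (P), the chain rule and (R) give the bound for $\mathcal T_t$. ∎

Put $r^n=r(z^n)$. Lemmas 3 and 8 give $|r^n-r(\phi^n)|\lesssim h^2$.

**Lemma 11.** In every step, for all $v\in V$,
$$
\begin{aligned}
&d_tz-M\Delta_h\bar w+A(\bar y\cdot\nabla_h\bar z)=\rho_1,\\
&\bar w=-\lambda\Delta_h\bar z+\lambda\bar rG(\bar z)+\bar s+\lambda\rho_2,\qquad d_tr=\tfrac12(G(\bar z),d_tz)+\rho_3,\\
&(d_ty,v)+\gamma b(\bar y,\bar y,v)+\nu(\nabla_h\bar y,\nabla_hv)-(I\bar p,\operatorname{div}_hv)
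=(\bar w\nabla_h\bar z+\rho_4,v)+\langle\bar{\mathcal T},v\rangle,
\end{aligned}
$$
where $\|\rho_1\|+\|\rho_2\|_*+|\rho_3|+\|\rho_4\|\lesssim E$.

*Proof.* We use the identity
$$\overline{fg}-\bar f\bar g=\tfrac14\tau_n^2\,d_tf\,d_tg.\tag{10}$$

*The term $\rho_1$.* We have $M\Delta_hw=A(\phi_t+u\cdot\nabla\phi)$. Lemma 4 gives $\|A(y\cdot\nabla_hz-u\cdot\nabla\phi)\|\lesssim h^2$. Also
$$d_tz-A\overline{\phi_t}=d_t(z-A\phi)+A(d_t\phi-\overline{\phi_t})=O(E)\quad\text{in }L^2.$$
Now use (9) and (10).

*The terms $\rho_2$ and $\rho_3$.* We have $\rho_2=\overline{rG(z)}-\bar rG(\bar z)$. The derivative of $r$ at $z$ is $\frac12(G(z),\cdot)$, and $\|z^{n+1}-z^n\|_*\lesssim\tau_n$. Both bounds follow from Lemma 1 and Taylor's formula at the midpoint.

*The term $\rho_4$.* Write
$$d_ty-\mathcal L\overline{u_t}=d_t(y-\mathcal Lu)+\mathcal L(d_tu-\overline{u_t}).$$
The first term is $O(h^2)$ in $L^2$, by Lemmas 3 and 9 and (P). The second is $O(\tau^2)$. The remaining contributions are
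$$\tfrac14\tau_n^2\big[(d_tw\,\nabla_hd_tz,v)-\gamma b(d_ty,d_ty,v)\big].$$
They are $O(\tau^2)\|v\|$ by (9) and bound 2 of Lemma 2. ∎

## 6. Error estimates

Define the errors
$$e=Z-z,\quad\varepsilon=U-y,\quad\vartheta=R-r,\quad\eta=W-\bar w,$$
$$\tilde e=\tilde Z-\bar z,\qquad\tilde\varepsilon=\tilde U-\bar y .$$

We build the spatial residuals into the error functionals. Put $\xi^n=\lambda\Delta_he^n+s^n$. Define $\zeta(t)\in V_0$ by
$$\nu(\nabla_h\zeta,\nabla_hv)=\langle\mathcal T,v\rangle\qquad(v\in V_0).$$
Lemma 10 gives $\|\nabla_h\zeta\|+\|\nabla_h\zeta_t\|\lesssim h^2$. Set
$$
\begin{aligned}
X^n&=\|e^n\|^2+\tfrac M\lambda\|\xi^n\|^2+|\vartheta^n|^2+\|\varepsilon^n\|^2+E^2\ \simeq\ \|e^n\|_*^2+|\vartheta^n|^2+\|\varepsilon^n\|^2+E^2,\\
Y^n&=\nu\|\nabla_h(\varepsilon^n+\zeta^n)\|^2+E^2\ \simeq\ \|\nabla_h\varepsilon^n\|^2+E^2 .
\end{aligned}
$$
In step $n$ also put
$$\tilde X=\|\tilde e\|_*^2+\|\tilde\varepsilon\|^2,\qquad\Xi=X^n+X^{n+1}+\tilde X,$$
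$$\mathcal D=\|\nabla_h\bar\varepsilon\|^2+\|\eta\|_*^2,\qquad\ell_n=h_{\min}+\tau_n .$$

**Lemma 12.** There is $c_1>0$ such that any step (4) with $\|\tilde e\|_*\le1$ satisfies $\|\eta\|^2\lesssim\Xi$ and
$$d_tX+c_1\mathcal D\lesssim\Xi,\tag{11}$$
$$d_tY+\|d_t\varepsilon\|^2\lesssim Y^n+(1+\gamma\mathcal D/\ell_n)\|\nabla_h\tilde\varepsilon\|^2+\mathcal D+\Xi.\tag{12}$$

*Proof.* Subtract Lemma 11 from (4). This gives
$$d_te-M\Delta_h\eta=-f,\qquad\eta=-\bar\xi+\lambda\Phi,\tag{13}$$
$$d_t\vartheta=\tfrac12(G(\tilde Z),d_te)+\tfrac12(G(\tilde Z)-G(\bar z),d_tz)-\rho_3,\tag{14}$$
$$(d_t\varepsilon,v)+\nu(\nabla_h\bar\varepsilon,\nabla_hv)-(P-I\bar p,\operatorname{div}_hv)+\langle\bar{\mathcal T},v\rangle=(g,v)-\gamma\mathcal N(v),\tag{15}$$
where
$$
\begin{aligned}
f&=A(\bar\varepsilon\cdot\nabla_h\tilde Z+\bar y\cdot\nabla_h\tilde e)+\rho_1,\\
\Phi&=\bar\vartheta G(\tilde Z)+\bar r\big(G(\tilde Z)-G(\bar z)\big)-\rho_2,\\
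g&=\eta\nabla_h\tilde Z+\bar w\nabla_h\tilde e-\rho_4,\\
\mathcal N(v)&=b(\tilde\varepsilon,\bar y,v)+b(\bar y,\bar\varepsilon,v)+b(\tilde\varepsilon,\bar\varepsilon,v).
\end{aligned}
$$
We have $\|\tilde Z\|_*\lesssim1$. Lemma 1, (9) and $\|v\|_3^2\le\|v\|\|v\|_6$ give
$$\|\Phi\|_*^2+\|\eta\|^2+\|g\|_{6/5}^2\lesssim\Xi,\qquad\|g\|^2\lesssim\|\eta\|_*^2+\Xi,$$
$$\|f\|^2\lesssim\|\bar\varepsilon\|\|\nabla_h\bar\varepsilon\|+\Xi .$$

*The phase field.* By (13),
$$d_te+M\Delta_h\bar\xi=M\lambda\Delta_h\Phi-f.$$
Test with $2d_te$ and use $\lambda\Delta_hd_te=d_t\xi-d_ts$. The result is
$$2\|d_te\|^2+\tfrac M\lambda d_t\|\xi\|^2=2(M\lambda\Delta_h\Phi-f,d_te)+\tfrac{2M}\lambda(\bar\xi,d_ts).$$
By (14),
$$d_t(\|e\|^2+\vartheta^2)\le\tfrac12\|d_te\|^2+C\Xi.$$
By (13), $\|\eta\|_*^2\lesssim\|d_te\|^2+\|f\|^2+\Xi$. Hence, for some $c_2>0$,
$$d_t\big(\|e\|^2+\tfrac M\lambda\|\xi\|^2+\vartheta^2\big)+c_2\|\eta\|_*^2\lesssim\|f\|^2+\Xi.\tag{16}$$

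*The velocity in $L^2$.* Take $v=\bar\varepsilon\in V_0$ in (15). By skew-symmetry, $\mathcal N(\bar\varepsilon)=b(\tilde\varepsilon,\bar y,\bar\varepsilon)$. By bound 1 of Lemma 2, this is at most $C\|\tilde\varepsilon\|\|\nabla_h\bar\varepsilon\|$ in absolute value. Therefore
$$d_t\|\varepsilon\|^2+\nu\|\nabla_h\bar\varepsilon\|^2\lesssim\Xi.$$
Add (16) and absorb $\|f\|^2$ by Young's inequality. This proves (11).

*The velocity in $H^1$.* Take $v=d_t\varepsilon\in V_0$ in (15):
$$\|d_t\varepsilon\|^2+\tfrac12d_tY=\nu\big(\nabla_h(\bar\varepsilon+\bar\zeta),\nabla_hd_t\zeta\big)+(g,d_t\varepsilon)-\gamma\mathcal N(d_t\varepsilon).$$
The first term on the right is $\lesssim\mathcal D+E^2$. By bounds 2–4 of Lemma 2,
$$|\mathcal N(v)|\lesssim\big(\|\nabla_h\tilde\varepsilon\|+\|\nabla_h\bar\varepsilon\|\big)\|v\|+\|\nabla_h\tilde\varepsilon\|\|\nabla_h\bar\varepsilon\|\|v\|_3 .\tag{17}$$
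We have both $h_{\min}\|\nabla_hd_t\varepsilon\|\lesssim\|d_t\varepsilon\|$ and $\tau_nd_t\varepsilon=2(\bar\varepsilon-\varepsilon^n)$. Together these bound $\ell_n\|\nabla_hd_t\varepsilon\|$. Since $\|v\|_3^2\lesssim\|v\|\|\nabla_hv\|$, we obtain
$$\|d_t\varepsilon\|_3\lesssim\ell_n^{-1/2}\big(\|d_t\varepsilon\|+\|\nabla_h\bar\varepsilon\|+\|\nabla_h\varepsilon^n\|\big).\tag{18}$$
Insert (18) in (17) and apply Young's inequality. This proves (12). ∎

### Proof of Theorem 1(a)

We have $e^0=0$ and $\vartheta^0=0$. By minimality of $U^0$ and Lemma 9, $\|\nabla_h\varepsilon^0\|\lesssim h^2$. So $X^0+Y^0\lesssim E^2$. We take $\tau$ small enough to absorb the term $C\tau_nX^{n+1}$ arising from (11).

*The first step.* We claim that in pass $k=1,2,3$,
$$\tilde X\lesssim E^2+\tau_0^{k+1},\qquad X^1+\tau_0\mathcal D\lesssim E^2+\tau_0^{k+2}.\tag{19}$$
For $k=1$, the first bound follows from (9). In each pass the first bound gives $\|\tilde e\|_*\le1$ for small $c_0$, and (11) then gives the second. The next pass has $\tilde X\lesssim X^0+X^1$, which proves the claim.

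Since $\tau_0^4\le E^2$, the retained pass satisfies $\tilde X+X^1+\tau_0\mathcal D\lesssim E^2$.

*Later steps.* By (9), the extrapolations of $z$ and $y$ differ from $\bar z$ and $\bar y$ by $O(\tau^2)$ in the norms of (9). The extrapolation weights are bounded by (2). Hence, for $n\ge1$,
$$\tilde X\lesssim X^n+X^{n-1},\qquad\|\nabla_h\tilde\varepsilon\|^2\lesssim Y^n+Y^{n-1}.\tag{20}$$

Suppose that $\|\tilde e\|_*\le1$ in steps $1,\dots,n$. By (11) and (20), the running maximum of $X$ grows by at most a factor $1+C\tau_k$ in step $k$. Thus
$$\max_{k\le n+1}X^k\le C_1E^2,$$
with $C_1$ independent of $n$. For small $c_0$, (20) then gives $\|\tilde e\|_*\le1$ in step $n+1$.

By induction and summation of (11),
$$\max_n\Xi+\sum_n\tau_n\mathcal D\lesssim E^2.\tag{21}$$
Part (a) now follows from Lemmas 1, 8 and 9, the bound $\|\eta\|^2\lesssim\Xi$, and
$$\|\Delta_hz-I\Delta\phi\|=\|(A-I)\Delta\phi\|\lesssim h^2.\qquad∎$$

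### Proof of Theorem 1(b)

By hypothesis, $\gamma E^2/\ell_n\lesssim1$ for all $n$.

We claim that $\|\nabla_h\tilde\varepsilon\|^2\lesssim E^2+\tau_0^{k+1}$ in starting pass $k$. For $k=1$ this follows from (9). Given the claim for $k$, (12) and (19) yield
$$Y^1+\tau_0\|d_t\varepsilon\|^2\lesssim E^2+\tau_0^{k+2}+\gamma\ell_0^{-1}(E^2+\tau_0^{k+1})(E^2+\tau_0^{k+2}).$$
The last term is $\lesssim E^2$, because $\ell_0\ge\tau_0$ and $\gamma E^2\lesssim\ell_0$. This proves the claim for the next pass. The retained pass therefore satisfies
$$\|\nabla_h\tilde\varepsilon\|^2+Y^1+\tau_0\|d_t\varepsilon\|^2\lesssim E^2.$$

For $n\ge1$, (12) and (20) give
$$Y^{n+1}+\tau_n\|d_t\varepsilon\|^2\le Y^n+C\tau_n(1+\gamma\mathcal D/\ell_n)(Y^n+Y^{n-1})+C\tau_n(\mathcal D+\Xi).$$
By (21), $\sum_n\tau_n(1+\gamma\mathcal D/\ell_n)\lesssim1$. Gronwall's inequality gives
$$\max_nY^n+\sum_n\tau_n\|d_t\varepsilon\|^2\lesssim E^2 .$$
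With Lemma 9, this proves the gradient bound.

For the pressure take $v=B(P-A\bar p)$ in (15). Lemmas 3, 5 and 10, together with (17) and the bounds just obtained, give
$$\|P-A\bar p\|\lesssim\|d_t\varepsilon\|+E.$$
Square, sum over $n$, and use $\|(A-I)\bar p\|\lesssim h^2$. ∎

### Proof of Theorem 2

The error equations are (13)–(15), with $\bar\varepsilon$ replaced by $\tilde\varepsilon$ in $f$ and $\mathcal N$. Consider a step in which
$$\|\tilde e\|_*\le1,\qquad\|\nabla_h\tilde\varepsilon\|^2\le\ell_n.\tag{22}$$
Lemmas 1 and 2 and (18) give
$$\|f\|^2\lesssim\Xi+\|\nabla_h\tilde\varepsilon\|^2,\qquad|\mathcal N(v)|\lesssim\|\nabla_h\tilde\varepsilon\|\|\nabla_hv\|,$$
$$|\mathcal N(d_t\varepsilon)|\lesssim\|\nabla_h\tilde\varepsilon\|\big(\|d_t\varepsilon\|+\|\nabla_h\bar\varepsilon\|+\|\nabla_h\varepsilon^n\|\big).$$
So the proof of Lemma 12 gives (11) with $\|\nabla_h\tilde\varepsilon\|^2$ added on the right, and (12) without the term $\gamma\mathcal D/\ell_n$.

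Put $\mathcal X=X+\theta Y$ and $\tilde{\mathcal X}=\tilde X+\|\nabla_h\tilde\varepsilon\|^2$. For a small fixed $\theta>0$,
$$d_t\mathcal X+\tfrac{c_1}2\mathcal D+\theta\|d_t\varepsilon\|^2\lesssim\mathcal X^n+\mathcal X^{n+1}+\tilde{\mathcal X}.$$
This has the form (11), so the induction of part (a) applies to $\mathcal X$. It gives $\tilde{\mathcal X}\le C(E^2+\tau_0^2)$ in the starting passes and $\tilde{\mathcal X}\le CE^2$ afterwards, with $C$ independent of $K_0$. For small $c_0$ and $K_0$, these bounds maintain (22).

The estimates follow as before, including the one for the pressure. ∎

### Proof of Corollary 3

On a uniform grid $\Gamma=0$, which gives the first bound in (i). By Taylor's formula, $\partial_j^hIu_i-I\partial_ju_i$ is $O(h^2)$ away from $\Sigma_j$. On the two wall layers, each of thickness $\mathsf h_j/2$, it equals $\pm\frac14\mathsf h_j\partial_j^2u_i+O(h^2)$. Its norm is therefore
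$$\frac{\mathsf h_j^{3/2}}{\sqrt{32}}\|\partial_j^2u_i\|_{L^2(\Sigma_j)}+O(h^2),$$
and (i) follows from the triangle inequality.

In (ii), $|[\mathsf h_j]|=h/2$ at interior nodes, and $u_j=0$ on the walls. By Lemma 3,
$$\|\Gamma_{ij}\|=\frac h{8\nu}\|u_j\partial_ju_i\|+O(h^2).$$
Apply Theorem 1(b). ∎

### Two remarks

*Other initial data.* The proofs use the initial data only through $U^0\in V_0$ and $X^0+Y^0\lesssim E^2$. Theorem 1(a) needs only $U^0\in V_0$ and $X^0\lesssim E^2$. For that part, $U^0$ may therefore consist of the face means of $u^0$.

*Singular potentials.* The proofs show that $\|\tilde Z-I\bar\phi\|_\infty\lesssim\tau+h^2$ in every step and pass. For small $\tau$ and $h$, the scheme thus evaluates $F$ only near the range of $\phi$, and $F$ may be modified elsewhere. Both theorems therefore cover the Flory–Huggins potential, shifted to be nonnegative, whenever the exact solution stays strictly away from $\pm1$.

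## References

1. X. Li, J. Shen, On a SAV-MAC scheme for the Cahn–Hilliard–Navier–Stokes phase-field model and its error analysis for the corresponding Cahn–Hilliard–Stokes case, *Math. Models Methods Appl. Sci.* 30 (2020); arXiv:1905.08504.
2. J. Shen, J. Xu, J. Yang, The scalar auxiliary variable (SAV) approach for gradient flows, *J. Comput. Phys.* 353 (2018).
3. W. Chen, J. Jing, Q. Liu, C. Wang, X. Wang, Convergence analysis of a second order numerical scheme for the Flory–Huggins–Cahn–Hilliard–Navier–Stokes system, arXiv:2405.02616.
4. X. Gu, Q. Wang, An energy-stable implicit convex-splitting BDF2 scheme for the Cahn–Hilliard–Navier–Stokes equations, arXiv:2606.04204.
5. H. Rui, X. Li, Stability and superconvergence of MAC scheme for Stokes equations on nonuniform grids, *SIAM J. Numer. Anal.* 55 (2017).
6. X. Li, H. Rui, Superconvergence of characteristics marker and cell scheme for the Navier–Stokes equations on nonuniform grids, *SIAM J. Numer. Anal.* 56 (2018).
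7. Binghong Li, Xiaoli Li, Xu Li, H. Rui, Robust superconvergence analysis of physics-preserving RMAC scheme for the Stokes and Navier–Stokes equations on non-uniform grids at high Reynolds numbers, arXiv:2503.23296.
8. T. Gallouët, R. Herbin, J.-C. Latché, K. Mallem, Convergence of the MAC scheme for the incompressible Navier–Stokes equations, arXiv:1701.04553.
9. A. Diegel, C. Wang, X. Wang, S. Wise, Convergence analysis and error estimates for a second order accurate finite element method for the Cahn–Hilliard–Navier–Stokes system, *Numer. Math.* 137 (2017).
10. Haijun Gao, Xi Li, Xiaoli Li, Optimal error estimates with polynomial dependence on $\epsilon^{-1}$ for mixed finite element methods of the Cahn–Hilliard–Navier–Stokes system, arXiv:2611.06174.
11. H. K. Moffatt, Viscous and resistive eddies near a sharp corner, *J. Fluid Mech.* 18 (1964).
12. J. Droniou, R. Eymard, P. Feron, Gradient schemes for Stokes problem, *IMA J. Numer. Anal.* 36 (2016).
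13. R. Verstappen, A. Veldman, Symmetry-preserving discretization of turbulent flow, *J. Comput. Phys.* 187 (2003).
14. A. Weiser, M. F. Wheeler, On convergence of block-centered finite differences for elliptic problems, *SIAM J. Numer. Anal.* 25 (1988).
15. L. R. Scott, S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, *Math. Comp.* 54 (1990).
16. R. Falk, R. Winther, Local bounded cochain projections, *Math. Comp.* 83 (2014).
17. Buyang Li, Huadong Gao, W. Sun, Unconditionally optimal error estimates of a Crank–Nicolson Galerkin method for the nonlinear thermistor equations, *SIAM J. Numer. Anal.* 52 (2014).
18. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
19. D. Kinderlehrer, G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications*, Academic Press, 1980.
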